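\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{\boldsymbol}
\newcommand{\gap}{\mathrm{Gap}}

\begin{document}

\title{A Short Proof of the Vertex Distance Bound for Knapsack Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aliev, Henk and Oertel that each vertex of an integer feasible knapsack polyhedron with coefficient vector ${\ve a}$ lies within $\ell_\infty$-distance $\|{\ve a}\|_\infty-1$ of a feasible lattice point. The proof consists of one rounding and one application of the pigeonhole principle, and it treats all sign patterns of ${\ve a}$ at once. The same construction gives the bound for optimal integer solutions, also when the variables are bounded from above.
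\end{abstract}

\section{Introduction}

For ${\ve a}\in\Z^n$ and $b\in\Z$, the nonnegative solutions of the equation ${\ve a}^T{\ve x}=b$ form the {\em knapsack polyhedron}
\[
P({\ve a},b)=\{{\ve x}\in\R^n_{\ge 0}: {\ve a}^T{\ve x}=b\}\,.
\]
If this polyhedron contains a lattice point, its {\em vertex distance} is
\[
d({\ve a},b)=\max_{{\ve v}}\ \min_{{\ve z}\in P({\ve a},b)\cap\Z^n}\|{\ve v}-{\ve z}\|_\infty\,,
\]
where ${\ve v}$ runs through the vertices of $P({\ve a},b)$. Otherwise one sets $d({\ve a},b)=-\infty$. As in \cite{AHO}, we work under the normalisation
\begin{equation}\label{conditions}
n\ge 2\,,\qquad a_i\neq 0\quad(1\le i\le n)\,,\qquad \gcd(a_1,\ldots,a_n)=1\,.
\end{equation}

The aim of this note is a simple, self-contained proof of the following result of Aliev, Henk and Oertel \cite[Theorem 1]{AHO}.

\begin{theorem}\label{thm_main}\hfill
\begin{itemize}
\item[(i)] For all ${\ve a}\in\Z^n$ satisfying (\ref{conditions}) and all $b\in\Z$,
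\begin{equation}\label{main_bound}
d({\ve a},b)\le\|{\ve a}\|_\infty-1\,.
\end{equation}
\item[(ii)] Given integers $k\ge 1$ and $n\ge 2$, equality holds in (\ref{main_bound}) for some $b\in\Z$ and some ${\ve a}\in\Z^n$ that satisfies (\ref{conditions}) and has $\|{\ve a}\|_\infty=k$.
\end{itemize}
\end{theorem}

General proximity theorems do not reach (\ref{main_bound}). For a single equation, Cook et al.\ \cite{Cook} give the bound $n\|{\ve a}\|_\infty$ in the $\ell_\infty$-norm, Eisenbrand and Weismantel \cite{EW} give $2\|{\ve a}\|_\infty$ in the $\ell_1$-norm, and Aliev, Averkov, Jones and Oertel \cite{AAJO} give $\|{\ve a}\|_2-1$ in the $\ell_2$-norm. For positive ${\ve a}$, a refinement of (\ref{main_bound}) that involves the support of the lattice point was found by Aliev, Celaya, Henk and Williams \cite{ACHW}.

The original proof of (\ref{main_bound}) has three parts. Positive vectors ${\ve a}$ are handled with Kannan's description of the Frobenius number as a covering radius and Schur's upper bound for that number. A second special case uses lattice coverings of $\Z^{n-1}$ by simplices. The remaining vectors require an induction on $n$ with several subcases.

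Recently, Kuhlmann and Xu \cite[Theorem 2 and Corollary 1]{KX} obtained sharp bounds for optimal integer solutions in all $\ell_p$-norms. Their result is stronger than (\ref{main_bound}), and their proof is the shortest earlier route to (\ref{main_bound}) that we know. It selects an optimal integer solution ${\ve z}$ with the least sum of nonbasic coordinates and attaches a Hilbert basis element to each of the two roundings of the vertex ${\ve v}$. A product inequality of Sissokho \cite{Sissokho} is applied to both elements. The two resulting inequalities are combined, with the help of a further zero-sum estimate, to bound the coefficient sum in a decomposition of ${\ve z}-{\ve v}$ into kernel vectors. This is done separately for the two signs of the basic coordinate of ${\ve z}-{\ve v}$.

The proof below starts from an arbitrary feasible lattice point ${\ve y}$ and rounds ${\ve v}$ {\em away} from ${\ve y}$ to a lattice point ${\ve u}$. Among the unit steps that lead from ${\ve u}$ to ${\ve y}$, we discard groups of steps that leave ${\ve a}^T{\ve x}$ unchanged, until no such group remains. By the pigeonhole principle, fewer than $\|{\ve a}\|_\infty$ steps survive in each coordinate. The surviving steps lead to a feasible lattice point which lies, together with ${\ve v}$, in a cube of side $\|{\ve a}\|_\infty-1$ with a corner at ${\ve u}$. There is no induction on the dimension and no splitting into cases, and neither Sissokho's inequality nor a decomposition of ${\ve z}-{\ve v}$ is needed.

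Most of the ingredients are known. The counting argument, Lemma \ref{lemma_count} below, is a slight variant of Lambert's bound for minimal solutions of a linear Diophantine equation \cite{Lambert} (see also \cite{DGS}), and we prove it by the classical one-dimensional Steinitz rearrangement. Rounding a vertex and cancelling zero sums is the method of Eisenbrand and Weismantel \cite{EW}, who round {\em towards} the integer solution. Versions of it appear in Polak, Rohwedder and W\c{e}grzycki \cite[Section 2.1]{PRW} and in \cite[Lemma 1]{KX}. Our contribution is the observation that, if one rounds in the opposite direction and counts the two signs separately, this elementary argument already gives the optimal constant.

As in \cite{AHO}, Theorem \ref{thm_main} yields an estimate for integrality gaps. For ${\ve c}\in\Q^n$, let $IP({\ve c},{\ve a},b)$ and $LP({\ve c},{\ve a},b)$ be the infima of ${\ve c}^T{\ve x}$ over $P({\ve a},b)\cap\Z^n$ and over $P({\ve a},b)$. Let $\gap({\ve c},{\ve a})$ be the supremum of $IP({\ve c},{\ve a},b)-LP({\ve c},{\ve a},b)$ over those $b\in\Z$ for which both values are finite.

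\begin{corollary}[\cite{AHO}]\label{coro_gap}
If ${\ve a}$ satisfies (\ref{conditions}) and ${\ve c}\in\Q^n$, then
\[
\gap({\ve c},{\ve a})\le(\|{\ve a}\|_\infty-1)\|{\ve c}\|_1\,.
\]
For every $n\ge 2$ and every value of $\|{\ve a}\|_\infty$, equality occurs for a suitable pair $({\ve c},{\ve a})$ with ${\ve c}\neq{\ve 0}$.
\end{corollary}

The average-case estimates and the lower bounds for $\gap({\ve c},{\ve a})$ in \cite{AHO} are separate results, which we do not revisit.

Our last statement is a by-product of the proof. It carries the one-row $\ell_\infty$-bound for optimal solutions from \cite[Corollary 1]{KX} over to variables with upper bounds. For ${\ve h}\in(\Z_{\ge 0}\cup\{\infty\})^n$ put
\[
P({\ve a},b,{\ve h})=\{{\ve x}\in P({\ve a},b): x_i\le h_i\,,\ 1\le i\le n\}\,.
\]

\begin{theorem}\label{thm_box}
Let ${\ve a}$ satisfy (\ref{conditions}), let $b\in\Z$ and ${\ve c}\in\R^n$, and let ${\ve v}$ be a vertex of $P({\ve a},b,{\ve h})$ that minimises ${\ve c}^T{\ve x}$ over this polyhedron. Then for every lattice point ${\ve y}\in P({\ve a},b,{\ve h})$ there is a lattice point ${\ve z}\in P({\ve a},b,{\ve h})$ with
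\[
{\ve c}^T{\ve z}\le{\ve c}^T{\ve y}\qquad\mbox{and}\qquad\|{\ve v}-{\ve z}\|_\infty\le\|{\ve a}\|_\infty-1\,.
\]
In particular, if ${\ve y}$ is an optimal integer solution, then so is ${\ve z}$.
\end{theorem}

\section{Zero-sum free sequences}

A finite, possibly empty, sequence of integers is {\em zero-sum free} if no nonempty selection of its terms adds up to zero.

\begin{lemma}\label{lemma_count}
Let $\Delta$ be a positive integer and let $s_1,\ldots,s_N$ be a zero-sum free sequence of integers in $[-\Delta,\Delta]$ with $|s_1+\cdots+s_N|\le\Delta-1$. Then at most $\Delta-1$ of its terms are positive and at most $\Delta-1$ are negative.
\end{lemma}

\begin{proof}
A nonzero sum contains a term of the same sign as the sum. Put such a term first, do the same with the remaining terms, and so on. After this reordering, each $s_j$ has the same sign as the nonzero tail
\[
t_j=s_j+\cdots+s_N\,.
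\]
All tails satisfy $|t_j|\le\Delta-1$. For $t_1$ this is assumed. If it holds for $t_j$, then $t_j$ and $s_j$ lie both in $[1,\Delta]$ or both in $[-\Delta,-1]$, so it holds for $t_{j+1}=t_j-s_j$.

The tails are distinct, since $t_i-t_j=s_i+\cdots+s_{j-1}\neq 0$ for $i<j$. Hence there are at most $\Delta-1$ tails of each sign, and therefore at most $\Delta-1$ terms of each sign.
\qed
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{section_main}

For part (i), write $\Delta=\|{\ve a}\|_\infty$. We may assume that $P({\ve a},b)$ contains a lattice point ${\ve y}$. Let ${\ve v}$ be a vertex of $P({\ve a},b)$, and round it away from ${\ve y}$ by setting
\[
(u_i,\sigma_i)=
\begin{cases}
(\lfloor v_i\rfloor,\,+1) & \mbox{if } y_i\ge v_i\,,\\
(\lceil v_i\rceil,\,-1) & \mbox{if } y_i< v_i\,.
\end{cases}
\]
Then ${\ve u}\in\Z^n_{\ge 0}$, and for $1\le i\le n$ we have
\begin{equation}\label{coordinates}
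v_i=u_i+\sigma_i f_i\,,\qquad y_i=u_i+\sigma_i p_i\,,\qquad\mbox{where } 0\le f_i<1\,,\ p_i\in\Z_{\ge 0}\,.
\end{equation}
Since ${\ve a}^T{\ve v}={\ve a}^T{\ve y}=b$, the integer $r=b-{\ve a}^T{\ve u}$ satisfies
\begin{equation}\label{two_sums}
r=\sum_{i=1}^n \sigma_i a_i f_i=\sum_{i=1}^n \sigma_i a_i p_i\,.
\end{equation}
At least $n-1$ coordinates of the vertex ${\ve v}$ vanish, so there is an index $j$ with $f_i=0$ for all $i\neq j$. The first sum in (\ref{two_sums}) gives $|r|=|a_j|f_j<\Delta$. As $r$ is an integer and $|a_j|\ge 1$, it follows that
\begin{equation}\label{small}
0\le f_i\le|r|\le\Delta-1\,,\qquad 1\le i\le n\,.
\end{equation}

The second sum in (\ref{two_sums}) represents $r$ as the sum of a sequence that contains, for each index $i$, exactly $p_i$ copies of $\sigma_i a_i$. Delete nonempty selections of terms with sum zero until the sequence is zero-sum free. Its sum is still $r$. Let $q_i$ be the number of copies that are left for the index $i$, and define ${\ve z}\in\Z^n$ by
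\begin{equation}\label{def_z}
z_i=u_i+\sigma_i q_i\,,\qquad 1\le i\le n\,.
\end{equation}
Then ${\ve a}^T{\ve z}={\ve a}^T{\ve u}+r=b$. Since $0\le q_i\le p_i$, each $z_i$ lies between the nonnegative numbers $u_i$ and $y_i$. Thus ${\ve z}\in P({\ve a},b)$.

The $q_i$ remaining copies of $\sigma_i a_i$ have the same sign, so $0\le q_i\le\Delta-1$ by Lemma \ref{lemma_count}. Together with (\ref{small}), this gives
\[
|z_i-v_i|=|q_i-f_i|\le\Delta-1\,,\qquad 1\le i\le n\,,
\]
which proves part (i).

For part (ii) we use the example from \cite{AHO}, namely ${\ve a}=(k,\ldots,k,1)^T$ and $b=k-1$. Let ${\ve e}_1,\ldots,{\ve e}_n$ be the standard basis of $\R^n$. As $b<k$, the only lattice point of $P({\ve a},b)$ is $(k-1){\ve e}_n$. Its $\ell_\infty$-distance from the vertex $\frac{k-1}{k}{\ve e}_1$ is $k-1$, so (\ref{main_bound}) holds with equality.
\qed

\section{Proof of Corollary \ref{coro_gap}}

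Suppose that $IP({\ve c},{\ve a},b)$ and $LP({\ve c},{\ve a},b)$ are finite. Since $P({\ve a},b)$ contains no line, the second value is attained at a vertex ${\ve v}$. For the lattice point ${\ve z}$ constructed in Section \ref{section_main},
\[
IP({\ve c},{\ve a},b)-LP({\ve c},{\ve a},b)\le{\ve c}^T({\ve z}-{\ve v})\le(\|{\ve a}\|_\infty-1)\|{\ve c}\|_1\,.
\]
In the example at the end of that section, the cost vector ${\ve c}={\ve e}_n$ has $IP({\ve c},{\ve a},b)=k-1$ and $LP({\ve c},{\ve a},b)=0$, which gives equality.
\qed

\section{Proof of Theorem \ref{thm_box}}

At a vertex ${\ve v}$ of $P({\ve a},b,{\ve h})$ we have $v_i\in\{0,h_i\}$ for at least $n-1$ indices $i$. Hence at most one $f_i$ in (\ref{coordinates}) is nonzero, and the construction of Section \ref{section_main} applies to ${\ve v}$ and ${\ve y}$ without change. It yields a lattice point ${\ve z}\in P({\ve a},b)$ with $\|{\ve v}-{\ve z}\|_\infty\le\|{\ve a}\|_\infty-1$. Each $z_i$ lies between $u_i$ and $y_i$, and $u_i\le\lceil v_i\rceil\le h_i$. Therefore ${\ve z}\in P({\ve a},b,{\ve h})$.

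The costs are compared by the usual exchange argument (cf.\ \cite{Cook,EW}). By (\ref{coordinates}) and (\ref{def_z}),
\[
y_i-z_i=\sigma_i(p_i-q_i)\,,\qquad y_i-v_i=\sigma_i(p_i-f_i)\,,
\]
where $p_i-q_i\ge 0$ and, by the choice of $\sigma_i$, also $p_i-f_i\ge 0$. If $p_i-q_i>0$, then $p_i\ge 1>f_i$. Thus, for a sufficiently small $\epsilon>0$, we have $0\le\epsilon(p_i-q_i)\le p_i-f_i$ for all $i$. The point ${\ve v}+\epsilon({\ve y}-{\ve z})$ then lies coordinatewise between ${\ve v}$ and ${\ve y}$. It also satisfies ${\ve a}^T{\ve x}=b$, so it belongs to $P({\ve a},b,{\ve h})$. The optimality of ${\ve v}$ now gives ${\ve c}^T({\ve y}-{\ve z})\ge 0$.
\qed

\end{document}
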